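\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,cite,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\la}{\lambda}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Mac}{\mathcal{M}_{\mathsf{ac}}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\TF}{t_{\mathsf f}}
\newcommand{\muR}{\mu_{\mathsf R}}
\newcommand{\musp}{\mu^{\mathsf s}_{\mathsf T}}
\newcommand{\mut}{\mu^{\mathsf t}_{\mathsf T}}
\newcommand{\UU}{\mathbf{U}}

\begin{document}

\title{Large deviations in dynamic spatial relay networks, one relay at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{large deviations, entropy, capacity, relay, convex duality}

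\begin{abstract}
Hirsch and Jahnel proved a large deviation principle, in the $\tau$-topology, for the transmitters that find their relay occupied in a dense spatial network with random entrance and exit times. We give a short proof under the same assumptions. Distinct relays receive independent Poisson processes of requests, so the G\"artner--Ellis theorem applies directly. The entropy form of the rate function then follows by convex duality from a renewal equation for a single relay. The argument uses no discretization of time or space and no exponential approximation. It also shows that the rate function is convex.
\end{abstract}

\maketitle

\section{Introduction and main results}

In a loss network, a request that finds no free capacity is discarded, see~\cite{Ke91}. Large deviations for such networks were studied in a mean-field setting by Graham and M\'el\'eard~\cite{GM97}. Hirsch, Jahnel and Patterson~\cite{HJP18} introduced a spatial model in which Poisson transmitters compete for fixed relays and never release them. Hirsch and Jahnel~\cite{HJ17} added random exit times and proved a large deviation principle (LDP) for the rejected transmitters.

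\medskip
The proof in~\cite{HJ17}, which is the only one we know of, transports Sanov's theorem for the transmitters through the solution map of an integral equation. For a constant preference kernel, this map is approximated by discretizing time. A general kernel is reduced to that case by cutting space into small cubes. Controlling the errors takes three auxiliary systems of differential equations, several exponential approximations and a coupling of the reference measures.

\medskip
Here we sum over relays instead of transmitters. A transmitter chooses its relay without looking at the state of the network, so different relays evolve independently. This gives an LDP at once, with a Legendre transform as rate function. Two observations identify it with the rate function of~\cite{HJ17}. First, the proportion of occupied relays is a \emph{linear} function of the density of accepted requests. In terms of this density, the entropy minimization is a convex problem. Second, conditioning on the first request at a single relay yields the optimizer of the dual problem. No result of~\cite{HJ17} or~\cite{HJP18} enters our proofs.

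\medskip
Several ingredients have a history. Independence of urns under a Poisson number of balls is a classical device for occupancy problems, whose large deviations are treated in~\cite{BGL02,DNW04}. In~\cite{HJ17}, independence is used between cubes. The two-term entropy~\eqref{JEq} below has the usual form of a rate function for fluxes, see~\cite{Re18} for independent Markov particles. Its scalar version without exit times is noted in~\cite[Section~1.1]{HJP18}, and the use of Schauder's theorem to solve the integral equation is also taken from~\cite{HJP18}. Finally, Section~\ref{dualSec} is an instance of the logarithmic transformation from stochastic control~\cite{Fl78}.

\medskip
We now recall the model of~\cite{HJ17}. Write $\MM(A)$ for the finite Borel measures on a space $A$ and $\langle f,\gamma\rangle=\int f\,\dd\gamma$. Fix a time horizon $\TF>0$ and a compact domain $W\subset\R^d$ whose boundary is a Lebesgue null set. Relays labelled $1,\dots,n_\la$ sit at deterministic points $y_1,\dots,y_{n_\la}\in W$, which may depend on $\la$ and need not be distinct. We assume that
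$$l_\la=\la^{-1}\sum_{j\le n_\la}\delta_{y_j}$$
has a probability measure $\muR$ as weak limit for $\la\uparrow\infty$. A transmitter is a triple $(S_i,T_i,X_i)$ of entrance time, exit time and location. These triples form a Poisson point process on $E=[0,\TF]^2\times W$ with intensity measure $\la m$, where
$$m=\mut\otimes\musp.$$
The probability measure $\mut$ on $[0,\TF]^2$ and the measure $\musp\in\MM(W)$ both have Lebesgue densities. Throughout, $z=(s,t,x)$ denotes a point of $E$.

Let $\kappa:W^2\to[0,\infty)$ be a Borel function, the \emph{preference kernel}. Given all triples, the transmitters choose relays independently, and transmitter $i$ picks relay $j$ with probability
$$\frac{\kappa(X_i,y_j)}{\sum_{j'\le n_\la}\kappa(X_i,y_{j'})}.$$
All relays are idle initially. If the chosen relay is idle at time $S_i$, the transmitter occupies it during $[S_i,T_i]$, an interval that is empty if $T_i<S_i$. Otherwise the transmitter is \emph{frustrated} and has no effect on the relay. The object of interest is
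$$\Gamma^\la=\la^{-1}\sum_i\one\{i\text{ is frustrated}\}\,\delta_{(S_i,T_i,X_i)}.$$
The $\tau$-topology on $\MM(E)$ is generated by the maps $\gamma\mapsto\langle f,\gamma\rangle$, where $f$ ranges over the space $\LL$ of bounded Borel functions on $E$. As usual, large deviation bounds refer to sets in the $\sigma$-field generated by these maps, see~\cite[Section~6.2]{DZ98}. The speed is always $\la$.

\subsection{The non-spatial case}
Let $\UU$ be the uniform distribution on $[0,1]$ and put $V=E\times[0,1]$, with last coordinate $u$. Let $\Mac$ consist of all $\nu\in\MM(V)$ with $\nu\ll m\otimes\UU$. For $\nu\in\Mac$, the proportion of occupied relays at time $r$ is modelled by the equation
\begin{equation}\label{fluidEq}
\beta_r=\nu(s\le r\le t,\ u\le1-\beta_s),\qquad r\in[0,\TF].
\end{equation}
Here and below, we denote subsets of $V$ or $E$ by their defining conditions. Solutions are automatically continuous by Lemma~\ref{activeLem}, so it makes no difference whether one writes $\beta_s$ or, as in~\cite{HJ17}, $\beta_{s-}$. That paper works with a particular solution, constructed by discretization. Proposition~\ref{fluidProp} shows that there is exactly one solution, and we call it $\beta(\nu)$. The associated measure of frustrated transmitters is
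$$\gamma(\nu)(A)=\nu\big(z\in A,\ u\ge1-\beta_s(\nu)\big).$$
The relative entropy of finite measures is $h(\nu|\nu')=\int(p\log p-p+1)\,\dd\nu'$ if $\nu$ has a density $p$ with respect to $\nu'$, and $h(\nu|\nu')=\infty$ otherwise. Thus only absolutely continuous measures matter in the infima below.

\begin{theorem}[{\cite[Theorem~1.1]{HJ17}}]\label{flatThm}
If $\kappa\equiv1$, then $\{\Gamma^\la\}_\la$ obeys the LDP in the $\tau$-topology with the good rate function
$$\gamma\mapsto\inf\{h(\nu|m\otimes\UU):\ \nu\in\Mac,\ \gamma(\nu)=\gamma\}.$$
\end{theorem}

\subsection{The spatial case}
The hypotheses of~\cite{HJ17} on the kernel are as follows.
\begin{enumerate}
\item[(K1)] The function $\kappa$ is bounded.
\item[(K2)] The discontinuity points of $\kappa$ form a $\musp\otimes\muR$-null set.
\item[(K3)] Every $x\in W$ admits some $y\in\operatorname{supp}\muR$ such that $\kappa$ is positive and continuous at $(x,y)$.
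\end{enumerate}
Define the normalized kernels
\begin{equation}\label{kernelEq}
k^\la_y(x)=\frac{\kappa(x,y)}{\int\kappa(x,y')\,l_\la(\dd y')},\qquad
k_y(x)=\frac{\kappa(x,y)}{\int\kappa(x,y')\,\muR(\dd y')},
\end{equation}
which we also regard as functions on $E$. By Lemma~\ref{kernelLem}, they are well defined and bounded by a constant $K$ once $\la$ is large, and we consider only such $\la$. Put
$$m_y(\dd z)=k_y(x)\,m(\dd z),\qquad\mu(\dd z,\dd y)=m_y(\dd z)\,\muR(\dd y).$$
The measure $\mu\otimes\UU$ on $V'=E\times W\times[0,1]$ is called $\mu_{\mathsf T}(\muR)$ in~\cite{HJ17}. If $\nn\in\MM(V')$ has density $p$ with respect to it, then $\nn_y(\dd z,\dd u)=p(z,y,u)\,m_y(\dd z)\,\dd u$ belongs to $\Mac$ for $\muR$-almost every $y$, and we set
$$\gamma(\nn)=\int_W\gamma(\nn_y)\,\muR(\dd y).$$

\begin{theorem}[{\cite[Theorem~1.2]{HJ17}}]\label{mainThm}
Under \textup{(K1)--(K3)}, the family $\{\Gamma^\la\}_\la$ obeys the LDP in the $\tau$-topology with the good rate function
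$$I(\gamma)=\inf\{h(\nn|\mu\otimes\UU):\ \nn\in\MM(V'),\ \nn\ll\mu\otimes\UU,\ \gamma(\nn)=\gamma\}.$$
\end{theorem}

\subsection{Organization of the manuscript}
Section~\ref{outlineSec} states four propositions and deduces both theorems from them. The propositions are proved in Section~\ref{proofSec}.

\section{Outline of proof for Theorems~\ref{flatThm} and~\ref{mainThm}}\label{outlineSec}

The plan is to compute the limiting logarithmic generating function $\Lambda$ of $\Gamma^\la$ and to show that $\Lambda$ and $I$ are convex conjugates. We begin with the integral equation.

\begin{proposition}\label{fluidProp}
For every $\nu\in\Mac$, equation~\eqref{fluidEq} has exactly one Borel solution $\beta(\nu)$. It is continuous and takes values in $[0,1]$. Moreover, $\|\beta(\nu)-\beta(\tilde\nu)\|_\infty\le|\nu-\tilde\nu|(V)$ for all $\nu,\tilde\nu\in\Mac$.
\end{proposition}

By Fubini's theorem, $y\mapsto\nn_y$ is a Borel map into the separable space $L^1(m\otimes\UU)$, after modification on a null set. Hence $\beta_s(\nn_y)$ is jointly measurable in $(s,y)$, and $\gamma(\nn)$ is well defined.

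\medskip
Next, consider one relay. Suppose that it is idle initially and receives a finite set $\omega\subset E$ of requests with distinct entrance times. Let $F(\omega)$ be the counting measure of those that are frustrated. For a Borel function $q:E\to[0,K]$, let $\Pi_q$ be a Poisson point process with intensity measure $q\,m$. For $f\in\LL$, put
$$\psi(f,q)=\log\E\,e^{\langle f,F(\Pi_q)\rangle},\qquad\Lambda(f)=\int_W\psi(f,k_y)\,\muR(\dd y).$$

\begin{proposition}\label{mgfProp}
For every $f\in\LL$,
$$\lim_{\la\uparrow\infty}\la^{-1}\log\E\,e^{\la\langle f,\Gamma^\la\rangle}=\Lambda(f).$$
The function $\Lambda$ is finite, and it is differentiable on every finite-dimensional subspace of $\LL$.
\end{proposition}

To bring $I$ into convex form, we use the function
\begin{equation}\label{HEq}
H(p|q)=\sup_{\theta\in\R}\big\{\theta p-q(e^\theta-1)\big\},\qquad p,q\in\R.
\end{equation}
It is nonnegative, jointly convex, lower semicontinuous and positively homogeneous. It equals $p\log(p/q)-p+q$ for $p\ge0$ and $q>0$, vanishes at $(0,0)$, and is infinite elsewhere. If $q\ge0$ and $p=qe^\theta$, then the supremum is attained at $\theta$.

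Think of $a,g\in L^1(\mu)$ as the densities of accepted and of frustrated requests. The proportion of occupied relays at time $r$ and location $y$ is then
$$Ba(r,y)=\int_E\one\{s\le r\le t\}\,a(z,y)\,m_y(\dd z).$$
We view $Ba$ as a function on $E\times W$ by evaluating it at the entrance time, that is, $(z,y)\mapsto Ba(s,y)$. Since $m_y(E)\le Km(E)$, this makes $B$ a bounded linear operator on $L^1(\mu)$. Let $\pi g$ denote the $E$-marginal of $g\,\mu$, and define
\begin{equation}\label{JEq}
J(a,g)=\int\big[H(a|1-Ba)+H(g|Ba)\big]\,\dd\mu.
\end{equation}

\begin{proposition}\label{convexProp}
For every $\gamma\in\MM(E)$,
\begin{equation}\label{convexEq}
I(\gamma)=\inf\{J(a,g):\ a,g\in L^1(\mu),\ \pi g=\gamma\}.
\end{equation}
The function $I$ is convex and has $\tau$-compact level sets.
\end{proposition}

\begin{proposition}\label{dualProp}
For every $f\in\LL$, we have $\Lambda(f)=\sup_{\gamma\in\MM(E)}\{\langle f,\gamma\rangle-I(\gamma)\}$.
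\end{proposition}

We combine the propositions by means of two textbook results. Let $\XX$ be the algebraic dual of $\LL$ with the topology generated by the evaluations $\xi\mapsto\langle f,\xi\rangle$, $f\in\LL$. This is a locally convex Hausdorff space with topological dual $\LL$. Give $\XX$ any $\sigma$-field for which the evaluations are measurable.
\begin{enumerate}
\item[(A)] \emph{G\"artner--Ellis theorem in projective form}~\cite[Corollary~4.6.11]{DZ98}. Let $\xi_\la$ be random elements of $\XX$. Suppose that $L(f)=\lim_{\la\uparrow\infty}\la^{-1}\log\E\,e^{\la\langle f,\xi_\la\rangle}$ exists in $\R$ for all $f\in\LL$ and is differentiable on every finite-dimensional subspace. Then $\{\xi_\la\}_\la$ obeys the LDP with the good rate function $L^*(\xi)=\sup_{f\in\LL}\{\langle f,\xi\rangle-L(f)\}$.
\item[(B)] \emph{Fenchel--Moreau duality}~\cite[Lemma~4.5.8]{DZ98}. If $R:\XX\to[0,\infty]$ is convex and lower semicontinuous and $L(f)=\sup_{\xi\in\XX}\{\langle f,\xi\rangle-R(\xi)\}$, then $L^*=R$.
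\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{mainThm}]
The set $\MM(E)$ is a convex subset of $\XX$, and its relative topology is the $\tau$-topology. Call a subset of $\XX$ measurable if its trace on $\MM(E)$ is measurable. By Proposition~\ref{mgfProp} and (A), the family $\{\Gamma^\la\}_\la$ obeys the LDP in $\XX$ with rate function $\Lambda^*$. Extend $I$ by $+\infty$ outside $\MM(E)$. By Proposition~\ref{convexProp}, the extension is convex and has compact, hence closed, level sets. So Proposition~\ref{dualProp} and (B) give $\Lambda^*=I$. For measurable $A\subset\MM(E)$, the upper bound in $\XX$ for $A$ and the lower bound in $\XX$ for $A\cup(\XX\setminus\MM(E))$ are the required bounds in $\MM(E)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{flatThm}]
For $\kappa\equiv1$, the law of $\Gamma^\la$ does not depend on the positions of the relays. We may therefore move all of them to one point $y_0$. Then $\muR=\delta_{y_0}$ and $\mu=m\otimes\delta_{y_0}$, and Theorem~\ref{mainThm} is the assertion, with $\nu=\nn_{y_0}$.
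\end{proof}

\section{Proofs of supporting results}\label{proofSec}

After two elementary lemmas, we prove Propositions~\ref{fluidProp}--\ref{dualProp} in order. For the basic properties of Poisson processes used below, see~\cite[Chapters~3--5]{LP17}.

\subsection{Auxiliary results}
The first fact is also noted in~\cite{HJP18}.

\begin{lemma}\label{kernelLem}
The denominators in~\eqref{kernelEq} are bounded away from zero, uniformly in $x\in W$ and in all large $\la$. In particular, both kernels are bounded by a constant $K$.
\end{lemma}
\begin{proof}
By (K3), every $x$ has a relatively open neighborhood $O_x$ and a relatively open set $O'_x\subset W$ such that $\muR(O'_x)>0$ and $\inf_{O_x\times O'_x}\kappa>0$. Finitely many of the $O_x$ cover $W$. For each of them, weak convergence gives $l_\la(O'_x)\ge\muR(O'_x)/2$ for large $\la$. This proves the first claim, and the second follows from (K1).
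\end{proof}

For $\sigma\in\Mac$, let $[\sigma]_r=\sigma(s\le r\le t)$ be the mass that is active at time $r$.

\begin{lemma}\label{activeLem}
The function $[\sigma]$ is absolutely continuous and vanishes at $0$. Almost everywhere, its derivative is at most the Lebesgue density of the $s$-marginal of $\sigma$.
\end{lemma}
\begin{proof}
We have $[\sigma]_r=\sigma(s\le t,\ s\le r)-\sigma(s\le t,\ t<r)$. Both terms are distribution functions of absolutely continuous measures on $[0,\TF]$, and the first measure is dominated by the $s$-marginal of $\sigma$.
\end{proof}

\subsection{Existence and uniqueness of solutions}
To compare two solutions, we track for each of them the active mass that it has accepted in excess of the other. The solution with the larger excess is the more congested one, so it accepts less. Hence the larger excess can grow only through a difference in the driving measures.

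\begin{proof}[Proof of Proposition~\ref{fluidProp}]
For a Borel function $b$ on $[0,\TF]$, let $\nu^b$ be the restriction of $\nu$ to $\{u\le1-b_s\}$. Then~\eqref{fluidEq} reads $\beta=[\nu^\beta]$, so every solution is continuous and nonnegative, with $\beta_0=0$. If $\beta_r>1$, let $r_0<r$ be the last time before $r$ with $\beta_{r_0}=1$. Then $\nu^\beta(r_0<s\le r)=0$, which gives the contradiction $\beta_r\le\beta_{r_0}$.

For existence, consider the map $b\mapsto[\nu^b]$ on $C([0,\TF])$. Its values are bounded by $\nu(V)$, and for $r<r'$,
$$\big|[\nu^b]_r-[\nu^b]_{r'}\big|\le\nu\big(s\in[r,r']\text{ or }t\in[r,r']\big).$$
So its range is relatively compact by the Arzel\`a--Ascoli theorem. The map is continuous, because
$$\big\|[\nu^b]-[\nu^{\tilde b}]\big\|_\infty\le\nu\big(|u-1+b_s|\le\|b-\tilde b\|_\infty\big)$$
and $\nu(u=1-b_s)=0$. Schauder's theorem provides a fixed point.

Now let $\beta$ and $\tilde\beta$ be any solutions for $\nu$ and $\tilde\nu$, and put
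$$P=\big[(\nu^\beta-\tilde\nu^{\tilde\beta})^+\big],\qquad Q=\big[(\tilde\nu^{\tilde\beta}-\nu^\beta)^+\big].$$
Then $P,Q\ge0$ and $P-Q=\beta-\tilde\beta$. Let $\rho$ be the Lebesgue density of the $s$-marginal of $|\nu-\tilde\nu|$. On the part of $V$ where $P_s\ge Q_s$, the condition $u\le1-\beta_s$ implies $u\le1-\tilde\beta_s$. Hence $(\nu^\beta-\tilde\nu^{\tilde\beta})^+\le|\nu-\tilde\nu|$ there. By Lemma~\ref{activeLem}, we get $\dot P\le\rho$ almost everywhere on $\{P\ge Q\}$. Symmetrically, $\dot Q\le\rho$ almost everywhere on $\{Q\ge P\}$. Thus the absolutely continuous function $P\vee Q$ starts at $0$ and has derivative at most $\rho$ almost everywhere. Consequently,
$$|\beta_r-\tilde\beta_r|\le P_r\vee Q_r\le\int_0^r\rho(s)\,\dd s\le|\nu-\tilde\nu|(V).$$
The choice $\tilde\nu=\nu$ gives uniqueness.
\end{proof}

\subsection{The generating function}

\begin{proof}[Proof of Proposition~\ref{mgfProp}]
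By the marking theorem, the requests sent to the different relays form independent Poisson processes, and the one at relay $j$ has intensity measure $k^\la_{y_j}m$. Whether a request is frustrated depends only on the requests at its own relay. Therefore $\la\Gamma^\la$ is a sum of independent measures distributed as $F(\Pi_{k^\la_{y_j}})$, and
\begin{equation}\label{productEq}
\la^{-1}\log\E\,e^{\la\langle f,\Gamma^\la\rangle}=\int_W\psi(f,k^\la_y)\,l_\la(\dd y).
\end{equation}
For $0\le q\le K$, the total mass of $F(\Pi_q)$ is stochastically dominated by a Poisson variable with mean $Km(E)$. Hence
\begin{equation}\label{boundEq}
|\psi(f,q)|\le Km(E)\big(e^{\|f\|_\infty}-1\big).
\end{equation}
Moreover,
\begin{equation}\label{seriesEq}
e^{\psi(f,q)}=e^{-\int q\,\dd m}\sum_{n\ge0}\frac1{n!}\int_{E^n}e^{\langle f,F(\{z_1,\dots,z_n\})\rangle}\prod_{i\le n}q(z_i)\,m(\dd z_i).
\end{equation}
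By dominated convergence, $\psi(f,q_n)\to\psi(f,q)$ whenever $0\le q_n\le K$ and $q_n\to q$ holds $m$-almost everywhere.

Let $\la\uparrow\infty$ along any sequence, and note that $l_\la(W)\to1$. By Skorokhod's representation theorem, there are random points $Y_\la$ with law $l_\la/l_\la(W)$ that converge almost surely to a point $Y$ with law $\muR$. By (K2), the convergence $\kappa(x,Y_\la)\to\kappa(x,Y)$ holds $\musp\otimes\mathbb P$-almost everywhere. Taking expectations shows that the first denominator in~\eqref{kernelEq} converges to the second for $\musp$-almost every $x$. Thus, almost surely, $k^\la_{Y_\la}\to k_Y$ holds $m$-almost everywhere. By~\eqref{boundEq} and bounded convergence, the right-hand side of~\eqref{productEq} satisfies
$$l_\la(W)\,\E\,\psi(f,k^\la_{Y_\la})\longrightarrow\E\,\psi(f,k_Y)=\Lambda(f).$$

Finally, let $f=\sum_{i\le n}\theta_if_i$ with $f_1,\dots,f_n\in\LL$. Then
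$$\partial_{\theta_i}\psi(f,q)=e^{-\psi(f,q)}\,\E\big[\langle f_i,F(\Pi_q)\rangle\,e^{\langle f,F(\Pi_q)\rangle}\big].$$
By the Poisson domination, this is continuous in $\theta$ and locally bounded in $\theta$, uniformly over $0\le q\le K$. Hence $\Lambda(f)$ is continuously differentiable in $\theta$.
\end{proof}

\subsection{Convexity of the rate function}

\begin{proof}[Proof of Proposition~\ref{convexProp}]
Let $\nn\in\MM(V')$ have density $p$ with respect to $\mu\otimes\UU$. Put $b(s,y)=\beta_s(\nn_y)$ and
\begin{equation}\label{splitEq}
a=\int_0^{1-b}p\,\dd u,\qquad g=\int_{1-b}^1p\,\dd u.
\end{equation}
Equation~\eqref{fluidEq} says that $Ba=b$, and $\pi g=\gamma(\nn)$ by definition. Jensen's inequality on each of the two intervals gives
\begin{equation}\label{jensenEq}
H(a|1-b)+H(g|b)\le\int_0^1H(p|1)\,\dd u.
\end{equation}
Integration against $\mu$ yields $J(a,g)\le h(\nn|\mu\otimes\UU)$.

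Conversely, suppose that $J(a,g)<\infty$ and put $b=Ba$. Then, $\mu$-almost everywhere, we have $a,g\ge0$ and $0\le b\le1$, with $a=0$ where $b=1$ and $g=0$ where $b=0$. Using the convention $0/0=0$, let $\nn$ have the density
$$p=\frac a{1-b}\,\one\{u\le1-b\}+\frac gb\,\one\{u>1-b\}.$$
Then~\eqref{splitEq} holds, and~\eqref{jensenEq} is an equality. Since $b=Ba$, the function $b(\cdot,y)$ solves~\eqref{fluidEq} for $\nn_y$, for $\muR$-almost every $y$. By uniqueness, it equals $\beta(\nn_y)$. Hence $\gamma(\nn)=\pi g$ and $h(\nn|\mu\otimes\UU)=J(a,g)$. This proves~\eqref{convexEq}.

Since $H$ is convex and $B$ and $\pi$ are linear, $J$ and $I$ are convex. Fatou's lemma, applied along almost everywhere convergent subsequences, shows that $\{J\le\alpha\}$ is norm closed in $L^1(\mu)^2$ for every $\alpha<\infty$. Being convex, this set is weakly closed. Its elements are nonnegative, and by~\eqref{HEq} they satisfy
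$$\int_C(a+g)\,\dd\mu\le\frac{\alpha+e^\theta\mu(C)}{\theta}$$
for all Borel sets $C\subset E\times W$ and all $\theta>0$. So they are bounded in $L^1(\mu)$ and uniformly integrable. By the Dunford--Pettis theorem, $\{J\le\alpha\}$ is weakly compact. On this set, $(a,g)\mapsto\pi g$ is continuous from the weak topology to the $\tau$-topology. Therefore
$$\{I\le\alpha\}=\bigcap_{\alpha'>\alpha}\{\pi g:\ J(a,g)\le\alpha'\}$$
is $\tau$-compact.
\end{proof}

\subsection{Identification of the rate function}\label{dualSec}
In the variational problem of Proposition~\ref{dualProp}, the optimal strategy multiplies the request intensity by $e^f$ at occupied relays and by a suitable factor $e^\varphi$ at idle ones. The next lemma constructs $\varphi$. We write $z'=(s',t',x')$.

\begin{lemma}\label{renewalLem}
For every $f\in\LL$, there is a bounded Borel function $\varphi$ on $E\times W$ such that, for all $y\in W$ and $z\in E$,
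\begin{align}
\psi(f,k_y)&=\int_E\big(e^{\varphi(z',y)}-1\big)\,m_y(\dd z'),\label{valueEq}\\
\varphi(z,y)&=\int_E\one\{s\le s'\le t\}\big(e^{f(z')}-e^{\varphi(z',y)}\big)\,m_y(\dd z').\label{adjointEq}
\end{align}
\end{lemma}
\begin{proof}
Suppressing $y$ in the notation, define for $r\in[0,\TF]$
$$Z(r)=e^{\psi(f,\,k_y\one\{s>r\})},\qquad N(r)=m_y(s>r),\qquad\Phi(r)=\int_{\{s>r\}}(e^f-1)\,\dd m_y.$$
Thus $Z(r)$ is the generating function for a relay that starts idle at time $r$. Put
$$w=\log Z-\Phi,\qquad\varphi(z)=w(s\vee t)-w(s).$$
By~\eqref{boundEq} and~\eqref{seriesEq}, the function $\varphi$ is bounded and jointly measurable in $(z,y)$.

We condition on the first request after time $r$. With probability $e^{-N(r)}$ there is none. It lies in $\dd z$ with probability $\one\{s>r\}e^{N(s)-N(r)}m_y(\dd z)$, and given its value $z$, the later requests form a Poisson process with intensity measure $m_y$ on $\{s'>s\}$. Those entering during $(s,s\vee t]$ are all frustrated. By the formula for the Laplace functional, they contribute the factor $e^{\Phi(s)-\Phi(s\vee t)}$. The remaining requests are independent of these and start from an idle relay, so they contribute $Z(s\vee t)$. The product of the two factors is $Z(s)e^{\varphi(z)}$. Hence
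$$Z(r)=e^{-N(r)}+\int_{\{s>r\}}e^{N(s)-N(r)}Z(s)\,e^{\varphi(z)}\,m_y(\dd z).$$
In other words, $G=e^NZ$ satisfies $G(r)=1+\int_r^{\TF}G(s)c(s)\,\dd s$, where $c$ is the Lebesgue density of the $s$-marginal of $e^\varphi m_y$. It follows that $\log G(r)=\int_r^{\TF}c(s)\,\dd s$, and therefore
$$\log Z(r)=\int_{\{s>r\}}(e^\varphi-1)\,\dd m_y,\qquad w(r)=\int_{\{s>r\}}(e^\varphi-e^f)\,\dd m_y.$$
Since the $s$-marginal of $m_y$ has no atoms, the first identity at $r=0$ is~\eqref{valueEq}. Inserting the second into the definition of $\varphi$ gives~\eqref{adjointEq}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{dualProp}]
Take $\varphi$ from Lemma~\ref{renewalLem}. Let $a,g\in L^1(\mu)$ and $b=Ba$. Multiplying~\eqref{adjointEq} by $a$ and applying Fubini's theorem, we find
$$\int\varphi a\,\dd\mu=\int(e^f-e^\varphi)\,b\,\dd\mu.$$
Now use~\eqref{HEq} with $\theta=\varphi$ in the first term of $J$ and with $\theta=f$ in the second. This gives
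\begin{align*}
J(a,g)&\ge\int\big[\varphi a-(1-b)(e^\varphi-1)+fg-b(e^f-1)\big]\,\dd\mu\\
&=\int fg\,\dd\mu-\int(e^\varphi-1)\,\dd\mu\\
&=\langle f,\pi g\rangle-\Lambda(f),
\end{align*}
where the last step is~\eqref{valueEq}. Equality holds if
$$0\le b\le1,\qquad a=(1-b)e^\varphi,\qquad g=be^f.$$
To obtain such a pair, let $b(\cdot,y)$ be the solution of~\eqref{fluidEq} for $\nu=(e^{\varphi(\cdot,y)}m_y)\otimes\UU$, and define $a$ and $g$ by the last two formulas. By Proposition~\ref{fluidProp}, the function $b$ is measurable with values in $[0,1]$. After integrating out $u$, equation~\eqref{fluidEq} states precisely that $b=Ba$. Hence
$$\Lambda(f)=\max_{a,g\in L^1(\mu)}\{\langle f,\pi g\rangle-J(a,g)\}.$$
Since $J(a,g)<\infty$ forces $\pi g\in\MM(E)$, the claim follows from~\eqref{convexEq}.
\end{proof}

\begin{thebibliography}{10}

\bibitem{BGL02}
S.~Boucheron, F.~Gamboa, and C.~L\'eonard.
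Bins and balls: large deviations of the empirical occupancy process.
\emph{Ann. Appl. Probab.}, 12:607--636, 2002.

\bibitem{DZ98}
A.~Dembo and O.~Zeitouni.
\emph{Large Deviations Techniques and Applications}.
Springer, New York, second edition, 1998.

\bibitem{DNW04}
P.~Dupuis, C.~Nuzman, and P.~Whiting.
Large deviation asymptotics for occupancy problems.
\emph{Ann. Probab.}, 32:2765--2818, 2004.

\bibitem{Fl78}
W.~H. Fleming.
Exit probabilities and optimal stochastic control.
\emph{Appl. Math. Optim.}, 4:329--346, 1978.

\bibitem{GM97}
C.~Graham and S.~M\'el\'eard.
A large deviation principle for a large star-shaped loss network with links of capacity one.
\emph{Markov Process. Related Fields}, 3:475--492, 1997.

\bibitem{HJ17}
C.~Hirsch and B.~Jahnel.
Large deviations for the capacity in dynamic spatial relay networks.
arXiv:1712.03763, 2017.

\bibitem{HJP18}
C.~Hirsch, B.~Jahnel, and R.~Patterson.
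Space-time large deviations in capacity-constrained relay networks.
\emph{ALEA Lat. Am. J. Probab. Math. Stat.}, 15:587--615, 2018. arXiv:1609.06856.

\bibitem{Ke91}
F.~P. Kelly.
Loss networks.
\emph{Ann. Appl. Probab.}, 1:319--378, 1991.

\bibitem{LP17}
G.~Last and M.~Penrose.
\emph{Lectures on the Poisson Process}.
Cambridge University Press, Cambridge, 2017.

\bibitem{Re18}
D.~R.~M. Renger.
Flux large deviations of independent and reacting particle systems, with implications for macroscopic fluctuation theory.
\emph{J. Stat. Phys.}, 172:1291--1326, 2018.

\end{thebibliography}

\end{document}
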